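\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb R}
\def\Z{\mathbb Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[An explicit non-periodic sail]{An explicit non-periodic
two-dimensional continued fraction in the sense of Klein}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it AMS Subject Classification:} primary 11J70, secondary 11H06, 52B20.}
\keywords{Multidimensional continued fractions, sails, integer lattices,
exponential function}

\begin{document}

\begin{abstract}
The classical expansion $\tanh(1/m)=[0;m,3m,5m,\ldots]$ describes an infinite
non-periodic one-dimensional sail. We find its two-dimensional analogue. For a
three-parameter family of cones in $\R^3$ defined by hypergeometric series, we
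list all vertices and faces of the sail. The boundaries of these cones contain
no nonzero integer points. The faces are triangles and heptagons whose integer
lengths and distances run through arithmetic progressions, and the
combinatorial structure is not periodic. This solves, in $\R^3$, a problem of
O.~Karpenkov on generic cones with a prescribed non-periodic sail. The family
contains the cones defined by the three sections of the series for $e^{1/m}$,
$m\ge3$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction, definitions, and earlier results}

The aim of this paper is to describe completely the sail of a transcendental
cone in three-dimensional space. Sails were introduced by F.~Klein~\cite{Kle}
as a geometric version of continued fractions that makes sense in any
dimension. V.~I.~Arnold proposed to study their combinatorics and their integer
invariants~\cite{Arn}.

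In the plane these invariants are the partial quotients, and they can be chosen
freely. In space, the faces around every vertex must close up, so there are
infinitely many constraints. For a periodic sail only finitely many of them are
distinct. For a non-periodic sail it is difficult to write down even one
solution.

\subsection{Sails of cones}

Let $\Lambda$ be a lattice in $\R^n$, and call its points {\it integer}. Take a
closed simplicial $n$-dimensional cone with vertex at the origin. Its
{\it sail} is the boundary of the convex hull of its nonzero integer points.
Following~\cite{KarP}, we call a cone {\it algebraic} if it is bounded by the
invariant hyperplanes of an automorphism of $\Lambda$ whose characteristic
polynomial is irreducible and has real roots. We call a cone {\it generic} if
it is not algebraic and its boundary contains no nonzero integer point.

A linear form is {\it integer} if it takes integer values on $\Lambda$. If
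$\ell$ is a primitive integer form and $k$ is a positive integer, the plane
$\ell=k$ is at {\it integer distance} $k$ from the origin. The {\it integer
length} of a segment with integer endpoints is the number of primitive segments
in it. {\it Integer area} is normalized to be~1 on the smallest integer
triangles of a plane.

\subsection{Sails that are known explicitly}

The sail of an algebraic cone is periodic, and its quotient is a torus
(see~\cite{Tsu,Lac}). Many such tori were computed by E.~I.~Korkina~\cite{Kor},
A.~D.~Bryuno and V.~I.~Parusnikov~\cite{BP}, and O.~Karpenkov~\cite{KarT}.
In~\cite{Kar}, Karpenkov gave a method for guessing a fundamental domain and
testing the guess, and applied it to a two-parameter series. That test relies
on periodicity.

For generic cones there are statistical results~\cite{KS,AA}, and there is
O.~N.~German's theorem relating faces and edge stars to norm minima~\cite{Ger}.
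These do not describe any individual sail. The last problem in Section~3.3 of
Karpenkov's list~\cite{KarP} asks for a generic cone in $\R^n$, $n\ge3$, with
even a single prescribed non-periodic structure, analogous to the ordinary
continued fraction $[1;2,3,4,\ldots]$. We are not aware of an earlier example.
We give examples for $n=3$, the simplest of which is the following.

\medskip
{\it Let $m\ge3$ be an integer, and put
$E_j=\sum_{N\ge0,\ N\equiv j\,(3)}1/(m^NN!)$. Consider the cone
$$
E_0\xi_k+E_1\xi_{k+1}+E_2\xi_{k+2}\ge0,\qquad k\in\Z/3\Z,
$$
with the lattice $\Z^3$. Its sail consists of a central triangle and six
infinite sectors, joined by triangles. Three sectors are tiled by triangles,
and three by heptagons and triangles. All faces are listed in
Definition~\ref{faces}, and their invariants in Theorem~\ref{exp}.}
\medskip

The general statement is Theorem~\ref{main}. It is an analogue of the classical
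evaluation, by Bessel functions, of continued fractions whose partial quotients
form an arithmetic progression~\cite{Per}. We treat only dimension $n=3$, and
only one pair of opposite cones in each arrangement of three planes.

Three ingredients are taken from earlier work.
\begin{itemize}
\item The pattern in the triangulated sectors is that of the periodic series
in~\cite[Section~5]{Kar}. Here its two parameters vary from face to face. The
checks of pyramids and dihedral angles also follow~\cite{Kar}.
\item The vertices are built from a classical contiguous relation for
${}_0F_2$. For such relations in the theory of continued fractions
see~\cite{PSZ,WL}. For sharp estimates of linear forms in values of these
series see A.~I.~Galochkin~\cite{Gal}.
\item Our empty pyramids have width one, as in G.~K.~White's
theorem~\cite{Whi}.
\end{itemize}
In place of periodicity we use an explicit family of integer forms that are
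positive on the cone.

\subsection{Plan of the paper}

Section~1 contains the construction and the main theorem. In Section~2 we study
bases of the lattice and their dual bases. In Section~3 we check the local
properties of the listed polygons. In Section~4 we deduce that they form the
whole sail. Section~5 treats the exponential example.

\section{Description of the construction}

\subsection{The lattice}

Fix integers $d$ and $s_k$, $k\in\Z$, such that
$$
s_{k+3}=s_k+d,\qquad s_{k+1}-s_k\ge3 .
$$
The parameters are three consecutive gaps, and their sum $d$ is at least~9. The
sets $S_r=s_r+d\Z$, $r\in\Z/3\Z$, are called {\it classes}. Put
$$
G(t)=\frac{d^{-t/d}}{\Gamma(1+t/d)},\qquad\text{so that}\qquad
G(0)=1,\quad G(t-d)=tG(t).
$$
The zeros of $G$ are $-d,-2d,\ldots$.

A {\it triple} is a set $n=\{a,b,c\}$ with one entry from each class, taken up
to a simultaneous shift of the entries by a multiple of $d$. To it we assign
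the vector $v(n)\in\R^3$ with coordinates
\begin{equation}\label{defv}
v_r(n)=\sum_{t\in S_r}G(a-t)G(b-t)G(c-t),\qquad r\in\Z/3\Z .
\end{equation}
Let $\Lambda$ be the group generated by all the vectors $v(n)$. We will see
that the series converge and that $\Lambda$ is a lattice. Our cone is the
positive octant.

Every triple has a unique expression
$$
(p,q)_r=\{s_r,\,s_{r+p},\,s_{r+p+q}\},\qquad
p,q\ge1,\quad p\equiv q\not\equiv0\pmod 3,\quad r\in\Z/3\Z .
$$
We often fix a {\it base} triple with entries $a<b<c$, and then put $P=b-a$ and
$Q=c-b$. The monomial $w=x^\alpha y^\beta z^\gamma$ stands for the triple
$\{a-\alpha d,\,b-\beta d,\,c-\gamma d\}$, and we write $[w]=v(w)$. Thus
$xyz=1$, and $[1]$ is the vector of the base. The letters $x,y,z$ always refer
to the entries of the base. For the base $(p,q)_r$ we have $x=(p+3,q)_r$ and
\begin{equation}\label{moves}
y=\begin{cases}(p-3,q+3)_r,&p>3,\\ (3-p,p+q)_{r+p},&p<3,\end{cases}
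\quad
z=\begin{cases}(p,q-3)_r,&q>3,\\ (p+q-3,3-q)_r,&q<3<p+q,\\
(1,1)_{r-1},&p=q=1.\end{cases}
\end{equation}

\subsection{The list of vertices and faces}

\begin{definition}\label{vertices}
For $r\in\Z/3\Z$ and $i,j\ge0$ put
$$
\begin{array}{ll}
A^r_{i,j}=[1]&\text{for the base }(6i+1,3j+1)_r,\\
B^r_{i,j}=[1]+[y^{-1}]&\text{for the base }(6i+5,3j+2)_r,\quad j\ge1,\\
C^r_{i,j}=[1]-[z^{-1}]&\text{for the base }(6i+2,3j+2)_r,\\
D^r_{i,j}=[1]-[y^{-1}]+[x]&\text{for the base }(6i+2,3j+2)_r.
\end{array}
$$
We also use the following alternative names, for $i,j\ge0$:
$$
B^r_{i,0}=A^r_{i,1},\qquad C^r_{i,-1}=A^r_{i,0},\qquad
B^r_{-1,j}=A^{r-1}_{0,j}.
$$
\end{definition}

From now on an omitted superscript is $r$.

\begin{definition}\label{faces}
The {\it listed polygons} are the triangle $O=A^0_{0,0}A^1_{0,0}A^2_{0,0}$ and,
for each $r$, the following polygons. Here $i,j\ge0$ unless another range is
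given.
$$
\begin{array}{l}
H_{i,j}=B_{i-1,j+2}\,C_{i,j}\,D_{i,j}\,B_{i,j}\,C_{i+1,j-1}\,B_{i,j+1}\,D_{i,j+1},\\
T_{i,j}=A_{i+1,j}\,A_{i,j+1}\,A_{i+1,j-1}\qquad(j\ge1),\\
W_j=B_{-1,j+2}\,C_{0,j}\,B_{-1,j+1}\qquad(j\ge-1),\\[1mm]
U_{i,j}=A_{i+1,j}\,A_{i,j+1}\,A_{i,j+2},\\
X_{i,j}=C_{i,j}\,D_{i,j}\,B_{i-1,j+1},\\
Y_i=A_{i,0}\,B_{i-1,1}\,A_{i,1},\\
Z_i=B_{i-1,1}\,D_{i,0}\,A_{i,1}.
\end{array}
$$
We call the polygons $O,H,T,W$ {\it low}, and the triangles $U,X,Y,Z$
{\it high}.
\end{definition}

\subsection{Formulation of the main result}

Let $\delta_0=0$ and $\delta_i=1$ for $i\ge1$. For a given $r$ put
$$
g=s_{r+2}-s_{r+1},\qquad R_i=s_{r+2}-s_r+2id+\delta_i .
$$

\begin{theorem}\label{main}
The group $\Lambda$ is a lattice, and none of its nonzero points lies on a
coordinate plane. The sail of the positive octant has the following properties.

{\rm i)} It is the union of the listed polygons, and these are exactly its
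two-dimensional faces. There are no coincidences among the vertices or the
polygons, apart from the alternative names in Definition~\ref{vertices}.

{\rm ii)} The low faces are at integer distance $1$ from the origin. The faces
$U_{i,j}$, $X_{i,j}$, $Y_i$, $Z_i$ are, respectively, at the integer distances
$$
g+(j+1)d,\qquad R_i,\qquad g,\qquad g(R_i-1)+1 .
$$

{\rm iii)} Its group of combinatorial automorphisms is finite. In particular,
the sail is not periodic and the cone is generic.
\end{theorem}

\begin{remark}
Put formally $d=0$ in relations~\eqref{rel} below. They become the relations
$y-x=P$, $z-y=Q$, $xyz=1$ among three units of a cubic ring. For $P=b+1$ and
$Q=a+2$ this is the ring generated by the operator $A_{b-a-1,(a+2)(b+1)}$
of~\cite[Section~5]{Kar}, in the notation used there. The triangles $T$ and $U$
become the two faces of its fundamental domain.
\end{remark}

\section{General facts on the lattice and its bases}

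If $a$ is an entry of a triple, we write $\xi_a$ for the coordinate of
$\xi\in\R^3$ that belongs to the class of $a$. To {\it lower} an entry is to
subtract $d$ from it. We will repeatedly use that elements of different classes
differ by at least~3.

\subsection{Sizes and signs of the coordinates}

\begin{lemma}\label{size}
Let $a,b,c$ be the entries of a triple $n$, in any order. Then
$$
v_a(n)=(1+\eta)\,G(b-a)G(c-a),\qquad |\eta|<1/80 .
$$
\end{lemma}

\begin{proof}
The terms of~\eqref{defv} with $t>a$ vanish. The term with $t=a-kd$ is
$$
G(b-a)G(c-a)\prod_{l=1}^k\frac1{ld\,(b-a+ld)(c-a+ld)} .
$$
The product over $l$ has absolute value at most $1/(81^kk!)$. Hence
$|\eta|\le e^{1/81}-1<1/80$.
\end{proof}

Put $\rho=81/79$. It bounds the ratio of any two of the factors $1+\eta$.

Lowering $a$ multiplies the term of~\eqref{defv} by $a-t$. Since
$(b-t)-(a-t)=b-a$, for any base and any $w=x^\alpha y^\beta z^\gamma$ we obtain
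\begin{equation}\label{rel}
[wy]-[wx]=\big(P+(\alpha-\beta)d\big)[w],\qquad
[wz]-[wy]=\big(Q+(\beta-\gamma)d\big)[w].
\end{equation}

For $t>0$ not divisible by $d$, we have $G(t)>0$, and $G(-t)$ has the sign
$(-1)^{\lfloor t/d\rfloor}$. Also $\lfloor P/d\rfloor=\lfloor p/3\rfloor$, and
similarly for $Q$ and $P+Q$. This gives the first row of signs in the following
table for $n=(p,q)_r$, in the order $a<b<c$. The second row is proved in
Lemma~\ref{dual}.
\begin{equation}\label{signs}
\begin{array}{c|cccc}
p\bmod6&1&2&4&5\\ \hline
v(n)&(+,+,+)&(+,+,-)&(+,-,-)&(+,-,+)\\
\varphi_n&(+,-,+)&(+,-,-)&(+,+,-)&(+,+,+)
\end{array}
\end{equation}

\subsection{Bases}

If we lower the three entries of a triple one after another, we return to the
same triple. The three triples visited form a {\it cycle}.

\begin{lemma}\label{basis}
For each class, the triple of a cycle at which this class is lowered dominates
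in the corresponding coordinate: the absolute value of its coordinate exceeds
the sum of the absolute values for the other two triples. The group $\Lambda$
is a lattice, and the vectors of any cycle form a basis of it.
\end{lemma}

\begin{proof}
Lowering $b$ or $c$ multiplies $|G(b-a)G(c-a)|$ by at least~3. So the first
claim follows from Lemma~\ref{size} and the inequality $\rho(1/3+1/9)<1$. The
matrix of the three vectors is therefore strictly diagonally dominant, and they
are linearly independent.

The triples are the vertices of the triangular tiling on $\Z^3/\Z(1,1,1)$, and
the cycles are its triangles. Up to a permutation of the letters, two adjacent
triangles have the form $\{w,wx,wxy\}$ and $\{w,wy,wxy\}$. By~\eqref{rel} their
vectors generate the same group. Hence all cycles generate the same group,
which is $\Lambda$.
\end{proof}

\subsection{Dual bases}

By Lemma~\ref{basis} and~\eqref{rel}, each triple $w$ has a unique integer form
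$\varphi_w$ such that
\begin{equation}\label{phi}
\varphi_w=0\ \text{ at }[w],[wx],[wy],[wz];\qquad
\varphi_w=1\ \text{ at }[wxy],[wxz],[wyz].
\end{equation}
The three forms of a cycle are, in some order, the basis dual to its vectors.

\begin{lemma}\label{dual}
Let $a,b,c$ be the entries of $n$, in any order. The coefficient of $\xi_a$ in
$\varphi_n$ is
\begin{equation}\label{coef}
\frac{\mu}{G(b-a-d)\,G(c-a-d)},\qquad 0.6<\mu<1.7 .
\end{equation}
The signs of the coefficients are given by~\eqref{signs}. Lowering an entry
strictly increases the absolute value of the coefficient of its class, and
strictly decreases those of the other two coefficients.
\end{lemma}

\begin{proof}
In this proof $x,y,z$ lower $a,b,c$, whatever their order. For $e\in\{a,b,c\}$
define $t_e$ by $[x]_e=(a-t_e)[1]_e$. By~\eqref{rel} we also have
$[y]_e=(b-t_e)[1]_e$ and $[z]_e=(c-t_e)[1]_e$. Lemma~\ref{size} gives
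$|t_e-e|\le\rho/9<1/8$.

Put $\Delta_e=\prod_{e'\ne e}(t_{e'}-t_e)$. The ratio of $\Delta_e$ to
$\prod_{e'\ne e}(e'-e)$ lies between $(11/12)^2$ and $(13/12)^2$. Since
$\sum1/\Delta_e=\sum t_e/\Delta_e=0$, the form
$$
\psi(\xi)=\sum_e\frac{\xi_e}{[1]_e\,\Delta_e}
$$
vanishes at $[1]$ and $[x]$. So it is proportional to $\varphi_n$.

Up to factors between $1/\rho$ and $\rho$, the ratios $[yz]_e/[1]_e$ for
$e=a,b,c$ equal
$$
(b-a)(c-a),\qquad \frac1{a-b+d},\qquad \frac1{a-c+d}.
$$
Hence the first term of $\psi([yz])$ lies between $0.83$ and $1.23$. Each of the
other two has absolute value at most $\rho/(3\cdot2.75^2)<0.05$. Thus
$0.73<\psi([yz])<1.33$. The coefficient of $\xi_a$ in
$\varphi_n=\psi/\psi([yz])$ has the form~\eqref{coef} with
$$
\mu=\frac{(b-a)(c-a)}{\Delta_a\,(1+\eta)\,\psi([yz])},
$$
and the bounds on $\mu$ follow.

The denominator in~\eqref{coef} has the sign of $(b-a)(c-a)v_a(n)$, which gives
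the second row of~\eqref{signs}. Lowering $a$ divides the absolute value of
this denominator by at least~9. Lowering $b$ or $c$ multiplies it by at
least~3. Since $1.7/0.6<3$, the last claim follows.
\end{proof}

\begin{lemma}\label{irr}
Let $\xi\in\R^3$ and $\xi_r=0$. Then $\varphi_{(p,q)_r}(\xi)\to0$ as
$p\to\infty$ with $q$ fixed. If moreover $\xi\in\Lambda$, then $\xi=0$.
\end{lemma}

\begin{proof}
We have $|G(-t)|\to\infty$ as $t\to\infty$ through integers not divisible
by~$d$. By~\eqref{coef}, the coefficients belonging to the two larger entries
tend to zero. This proves the first claim. If $\xi\in\Lambda$, then for large
$p\equiv2\pmod3$ the three forms of the cycle $(p,2)_r$, $(p-3,5)_r$, $(p,5)_r$
vanish at $\xi$. Hence $\xi=0$.
\end{proof}

\section{Test of the list}

We check in turn the positions of the vertices, the adjacencies, the low
polygons, the pyramids over the high triangles, and the dihedral angles.

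\subsection{Test that the vertices lie in the octant}

\begin{lemma}\label{inside}
All points of Definition~\ref{vertices} have positive coordinates.
\end{lemma}

\begin{proof}
We use~\eqref{signs} and the dominance in Lemma~\ref{basis}. For $A_{i,j}$ the
table suffices.

In $B_{i,j}$, the coordinates $a$ and $c$ take their signs from $[1]$, for which
$p\equiv5$. The coordinate $b$ takes its sign from $[y^{-1}]$, for which
$p\equiv2$.

In $C_{i,j}$, the coordinates $a$ and $b$ take their signs from $[1]$, and the
coordinate $c$ from $-[z^{-1}]$. Both triples have $p\equiv2$.

In $D_{i,j}$ the cycle is $y^{-1},1,x$. The coordinate $a$ takes its sign from
$[1]$. The coordinate $c$ takes its sign from $[x]$, for which $p\equiv5$. The
coordinate $b$ takes its sign from $-[y^{-1}]$, and by Lemma~\ref{size} this is
the sign of $PQ\,[1]_b$.

All these signs are positive.
\end{proof}

\subsection{Adjacencies}\label{adj}

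Table~\ref{tab} gives the neighbours of each polygon across its successive
sides, starting with the side that joins its first two vertices. A polygon in
parentheses replaces the preceding one when the indices of that one are out of
range. Each entry is checked by comparing vertices in Definition~\ref{faces}.

\begin{table}[h]
$$
\begin{array}{l|l}
O&W^1_{-1};\ \ W^2_{-1};\ \ W^0_{-1}\\
H_{i,j}&H_{i-1,j+1}\ (W_j);\ \ X_{i,j};\ \ H_{i,j-1}\ (Z_i);\ \ X_{i+1,j-1}\ (U_{i,0});\\
&H_{i+1,j-1}\ (Y_{i+1});\ \ H_{i,j+1};\ \ X_{i,j+1}\\
T_{i,j}&U_{i,j};\ \ U_{i,j-1};\ \ U_{i+1,j-2}\ (Y_{i+1})\\
W_j&H_{0,j}\ (Y_0);\ \ X_{0,j}\ (O);\ \ U^{r-1}_{0,j}\ (Y^{r-1}_0)\\
U_{i,j}&T_{i,j}\ (H_{i,0});\ \ T_{i-1,j+2}\ (W^{r+1}_j);\ \ T_{i,j+1}\\
X_{i,j}&H_{i,j};\ \ H_{i,j-1}\ (Z_i);\ \ H_{i-1,j+1}\ (W_j)\\
Y_i&H_{i-1,0}\ (W_{-1});\ \ Z_i;\ \ T_{i-1,1}\ (W^{r+1}_{-1})\\
Z_i&X_{i,0};\ \ H_{i,0};\ \ Y_i
\end{array}
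$$
\caption{Neighbours of the listed polygons.}\label{tab}
\end{table}

So the sides are matched in pairs, and the resulting abstract complex is
connected. The only adjacent pairs of high triangles are $Y_i,Z_i$ and
$Z_i,X_{i,0}$.

\subsection{Test of the low polygons}

\begin{lemma}\label{low}
Every low polygon is a plane convex polygon with the stated vertices. It lies
in a plane $\ell=1$, where $\ell$ is an integer form with positive
coefficients.
\end{lemma}

\begin{proof}
Vertices are rewritten in a common base by~\eqref{moves}, and values of forms
are read from~\eqref{phi}.

{\it The triangle $O$.} The triples $(1,1)_r$ form a cycle. Let $\ell$ be the
sum of their three forms. Along the cycle, a given class is in turn that of the
smallest, the middle, and the largest entry, so its coefficients have the signs
$+,-,+$. This class is not lowered between the first two of these triples. By
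Lemma~\ref{dual} the first coefficient outweighs the second.

{\it The triangle $T_{i,j}$.} For the base $(6i+4,3j+1)_r$ its vertices are
$[x]$, $[y]$, $[xz]$. Take $\ell=\varphi_1+\varphi_{y^{-1}}$. The triple
$y^{-1}$ has $p\equiv1$. The coefficient of $\xi_b$ takes its sign from
$\varphi_1$, and the other two from $\varphi_{y^{-1}}$. All three are positive.

{\it The triangle $W_j$.} For the base $(2,3j+5)_r$ its vertices are $[y]$,
$[z]-[1]$, $[yz]$, except that the second is $[z]$ when $j=-1$. Take
$\ell=\varphi_1+\varphi_{x^{-1}}$. The triple $x^{-1}$ has entries $b<a+d<c$ and
has $p=1$. The coefficient of $\xi_a$ takes its sign from $\varphi_1$, and the
other two from $\varphi_{x^{-1}}$. Again all three are positive.

In $T_{i,j}$ and $W_j$ the first side is a nonzero multiple of $[1]$. The form
$\varphi_1$ vanishes on this side and not at the third vertex. So both
triangles are nondegenerate.

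{\it The heptagon $H_{i,j}$.} Take the base $(6i+5,3j+2)_r$ and
$\ell=\varphi_1$, which is positive by~\eqref{signs}. The vertices, each with
the vector to the next vertex computed by~\eqref{rel}, are as follows for
$j\ge1$:
$$
\begin{array}{ll|l}
B_{i-1,j+2}&=[y^2]+\delta_i[y]&(Q+d-1-\delta_i)[y]\\
C_{i,j}&=[yz]-[y]&-(Q-1)[1]\\
D_{i,j}&=[yz]-[z]+[1]&-(P-1)[z]\\
B_{i,j}&=[xz]+[1]&-[x]-[1]\\
C_{i+1,j-1}&=[xz]-[x]&-(Q-2)[x]\\
B_{i,j+1}&=[xy]+[x]&(P-1)[1]\\
D_{i,j+1}&=[xy]+[y]-[1]&(P-d-1+\delta_i)[y]+[1].
\end{array}
$$
For $j=0$ we have $Q=d-g$, and the fourth and fifth vertices are $[z^2]$ and
$[xz]$. The third, fourth, and fifth side vectors are then
$$
-(g-1)[z]-[1],\qquad -(P-g)[z],\qquad -(Q-1)[x].
$$
In both cases $\varphi_1=1$ at all the vertices.

In the basis $[y],[1]$ of $\ker\varphi_1$ we have $[x]=(1,-P)$ and $[z]=(1,Q)$.
So for $j\ge1$ the sides have the directions
$$
(1,0),\ (0,-1),\ (-1,-Q),\ (-1,P-1),\ (-1,P),\ (0,1),\ (P-d-1+\delta_i,\,1).
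$$
For $j=0$ the third and fourth directions are $(-1,-Q-\frac1{g-1})$ and
$(-1,-Q)$. As $P-d\ge6$, in both cases the directions turn strictly clockwise
and make one full turn. Hence $H_{i,j}$ is a convex heptagon.
\end{proof}

\subsection{Test of the pyramids over the high triangles}

\begin{lemma}\label{high}
The high triangles are nondegenerate and lie at the integer distances stated in
Theorem~\ref{main}, all greater than~$1$. The convex hull of a high triangle
and the origin contains no integer points except the origin and those of the
triangle.
\end{lemma}

\begin{proof}
For $U_{i,j}$ take the base $(6i+4,3j+1)_r$ and the basis $[1],[y],[xy]$.
By~\eqref{rel} the vertices are
$$
[x]=(-P,1,0),\qquad [y]=(0,1,0),\qquad [xy^2]=(1,0,-Q-d).
$$
The primitive form $(0,Q+d,-1)$ equals $Q+d=g+(j+1)d$ at all three.

For the other triangles take the base $(6i+5,3j+2)_r$ and the basis
$[1],[z],[yz]$. Put $R=R_i=P-d+\delta_i\ge6$. Then
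\begin{equation}\label{co1}
\begin{gathered}
C_{i,j}=(Q,-1,1),\qquad D_{i,j}=(1,-1,1),\\
B_{i-1,j+1}=[y^2z]+\delta_i[yz]=(1,0,R).
\end{gathered}
\end{equation}
For $j=0$ we also have
\begin{equation}\label{co2}
A_{i,1}=[z^2]=(0,-g,1),\qquad A_{i,0}=[yz^2]=(1,0,R+Q-\delta_i).
\end{equation}
The primitive forms of the three planes, and their values on the triangles, are
\begin{equation}\label{planes}
\begin{array}{lll}
X_{i,j}:&(0,\ 1-R,\ 1),&R;\\
Y_i:&(g,\ -1,\ 0),&g;\\
Z_i:&\big((g-1)(R-1),\ 1-R,\ 1\big),&g(R-1)+1.
\end{array}
\end{equation}

In each of the four cases there is an integer form $f$ equal to $1$ at the first
two vertices and to $0$ at the third. It is the second coordinate for $U$,
minus the second coordinate for $X$, and the first coordinate for $Y$ and $Z$.
In particular the triangle is nondegenerate.

An integer point of the pyramid has $f=1$ or $f=0$. In the first case it lies
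on the first side of the triangle. In the second case it lies on the segment
from the origin to the third vertex, and that vertex is a primitive vector.
\end{proof}

\subsection{Test of the dihedral angles}

For a listed polygon $F$, let $h_F$ be the linear form equal to $1$ on $F$.

\begin{lemma}\label{angle}
Adjacent polygons lie in different planes. If $F$ is high and $F'$ is adjacent
to it, then $h_{F'}>1$ at the vertex of $F$ opposite to the common side.
\end{lemma}

\begin{proof}
Let $F$ be high and $F'$ low. By Lemmas~\ref{inside} and~\ref{low}, the value in
question is a positive integer. It is not $1$, since $F$ is not at integer
distance~$1$.

For two high triangles we use~\eqref{co1}--\eqref{planes}. The value of the
primitive form of one triangle at the opposite vertex of the other exceeds its
value on its own triangle by the following positive amount:
$$
\begin{array}{ll@{\qquad}ll}
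Y_i\text{ at }D_{i,0}:&1,&Z_i\text{ at }A_{i,0}:&Q-\delta_i,\\
X_{i,0}\text{ at }A_{i,1}:&(g-1)(R-1),&Z_i\text{ at }C_{i,0}:&(Q-1)(g-1)(R-1).
\end{array}
$$

It remains to distinguish the forms of adjacent low polygons. In the base of
$H_{i,j}$, its form $\varphi_1$ equals $1$ at $[xy]$ and equals $P-d>1$ at
$[y^2z]$. The form $\varphi_{xy}$ of $H_{i,j+1}$ vanishes at $[xy]$. For
$i\ge1$, the form $\varphi_{y^2z}$ of $H_{i-1,j+1}$ vanishes at $[y^2z]$. For
$i=0$, the form $\varphi_y+\varphi_{y^2z}$ of $W_j$ equals $1$ there.

Finally, take the base $(2,2)_r$ of $W_{-1}$. The vertices of $O$ are $[z]$,
$[yz]$, and $[yz^2]=[1]+(P+Q-d)[yz]$. So $h_O([1])=1-(P+Q-d)<0$, whereas the
form of $W_{-1}$ vanishes at $[1]$.
\end{proof}

\section{Proof of the main theorem}

Let $K$ be the convex hull of the nonzero points of $\Lambda$ in the closed
positive octant. Let $\Sigma$ be the union of the listed polygons. By
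Lemma~\ref{inside}, $\Sigma\subset K$.

\subsection{Lemma on supporting planes}

\begin{lemma}\label{support}
For every listed polygon $F$ we have $h_F\ge1$ on $K$, and $K\cap\{h_F=1\}=F$.
\end{lemma}

\begin{proof}
For low polygons the inequality follows from Lemma~\ref{low}.

Let $F$ be high. For a neighbour $F'$, the form $h_{F'}-h_F$ vanishes on the
common side and is positive at the opposite vertex of $F$, by
Lemma~\ref{angle}. So the cone over $F$ is defined by the three inequalities
$h_{F'}\ge h_F$.

Suppose that $h_F(\xi)<1$ for a nonzero integer point $\xi$ of the closed
octant. If $F$ is one of $X_{i,0},Y_i,Z_i$, replace it by the one of these
three whose form is smallest at $\xi$. Every neighbour $F'$ of $F$ is either
low or another of these three triangles. In both cases
$h_{F'}(\xi)\ge h_F(\xi)$. Thus $\xi$ lies in the pyramid over $F$ but not in
$F$, which contradicts Lemma~\ref{high}.

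Now let $F$ be any listed polygon. By Lemma~\ref{angle}, for each neighbour
$F'$ the inequality $h_{F'}\ge1$ cuts a half-plane from the plane of $F$. This
half-plane contains $F$, and its boundary contains the common side. The
intersection of these half-planes is $F$, which proves the second claim.
\end{proof}

\subsection{Lemma on covering the octant}

\begin{lemma}\label{cover}
Every ray from the origin into the open octant meets $\Sigma$ exactly once. The
cones over the listed polygons form a locally finite family in the open octant.
\end{lemma}

\begin{proof}
By Lemma~\ref{support}, a ray meets $\Sigma$ at most once.

We first prove local finiteness. Take three linearly independent integer
vectors $u_1,u_2,u_3$ in the open octant. Suppose that a listed polygon $F$
meets their cone at a point $\xi=\sum\lambda_ku_k$. Then
$\sum\lambda_k\le h_F(\xi)=1$ and $h_O(\xi)\ge1$. So $\xi$ lies in a fixed
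compact subset of the open octant.

The coefficients of $h_F$ are nonnegative, since the directions of integer
vectors are dense in the octant. As $h_F(\xi)=1$, they are bounded above by a
constant $M$ independent of $F$.

By Lemma~\ref{size}, the coordinates $r$ and $r+1$ of $A^r_{0,j}$ tend to zero
as $j\to\infty$. Fix $j$ such that they are less than $1/(4M)$ for all $r$. The
inequalities $h_F(A^r_{0,j})\ge1$ then bound all three coefficients of $h_F$
below by a positive constant. So $F$ lies in a fixed bounded set, which
contains only finitely many integer polygons.

It follows that the union of the cones over the listed polygons is closed in
the open octant. We show that it is also open. The cones over adjacent polygons
$F$ and $F'$ lie on opposite sides of the plane $h_F=h_{F'}$. So the union
contains a neighbourhood of every interior point of a side.

Now fix a vertex, and pass from polygon to polygon across the sides containing
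it, according to Table~\ref{tab}. We always turn in the same direction. We
return to the starting polygon, because each vertex of
Definition~\ref{vertices} occurs in Definition~\ref{faces} only finitely many
times. So the union contains a neighbourhood of the vertex.

Since the open octant is connected, the cones cover it.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{main}}

The statements about $\Lambda$ are in Lemmas~\ref{basis} and~\ref{irr}.

On the closure of $K$ we have $\varphi_{(6i+5,2)_r}\ge1$ for all $i$ and $r$.
By Lemma~\ref{irr}, this closure lies in the open octant. By
Lemmas~\ref{support} and~\ref{cover}, it is therefore contained in
$[1,\infty)\cdot\Sigma$. Conversely, $[1,\infty)\cdot F\subset K$ for every
listed $F$, since $K$ contains all positive integer multiples of the vertices.
Hence
$$
K=[1,\infty)\cdot\Sigma ,
$$
and the sail is $\Sigma$. Its two-dimensional faces are the listed polygons.
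Radial projection identifies it with an open triangle.

We now exclude coincidences. Consider the map from the abstract complex of
Subsection~\ref{adj} onto $\Sigma$. By Table~\ref{tab}, the polygons at each
abstract vertex form a single cycle, of the following length:
$$
\begin{array}{c|l}
3&C_{i,j},\ D_{i,j}\quad(i,j\ge0)\\
4&A_{i,0}\quad(i\ge0);\qquad B_{i,j}\quad(i\ge0,\ j\ge2)\\
5&B_{i,1}\quad(i\ge0)\\
6&A_{i,j}\quad(i\ge1,\ j\ge2)\\
7&A_{i,1}\quad(i\ge1);\qquad A_{0,j}\quad(j\ge2)\\
9&A_{0,1}.
\end{array}
$$
In the cycles of length 6, the triangles $T$ and $U$ alternate. With a prime
standing for the superscript $r+1$, the longer cycles are
$$
\begin{array}{ll}
A_{i,1}:&U_{i,0},\ H_{i,0},\ Z_i,\ Y_i,\ T_{i-1,1},\ U_{i-1,1},\ T_{i-1,2};\\
A_{0,j}:&U_{0,j-2},\ T_{0,j-1},\ U_{0,j-1},\ W'_{j-1},\ X'_{0,j-1},\ H'_{0,j-2},\ W'_{j-2};\\
A_{0,1}:&U_{0,0},\ H_{0,0},\ Z_0,\ Y_0,\ W'_{-1},\ Y'_0,\ Z'_0,\ X'_{0,0},\ W'_0.
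\end{array}
$$

Each cycle winds some number $k\ge1$ of times around a vertex of $K$, and that
vertex lies in at least three faces. So $k=1$ for the lengths $3,4,5,7$. For
length~6, the value $k=2$ would identify a low triangle with a high one. For
length~9, the value $k=3$ is impossible because the cycle contains only one
heptagon.

The map is thus bijective on the star of each vertex, so it is a covering. The
abstract complex is connected and $\Sigma$ is simply connected. Hence the map
is an isomorphism, which proves~i).

Statement~ii) is contained in Lemmas~\ref{low} and~\ref{high}.

The sail has exactly three vertices of degree~9, and every combinatorial
automorphism permutes them. An automorphism is determined by the image of one
flag (a vertex, an edge, and a face incident to each other). So there are only
finitely many automorphisms. The sail of an algebraic cone has infinitely many.
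This proves~iii). \qed

\section{An example: the cone of the exponential function}

Let $m\ge3$, and let $E_0,E_1,E_2$ be as in the introduction. These numbers are
the entries of $\exp(\Pi/m)$, where $\Pi$ is the matrix of a cyclic permutation
of three coordinates. With two coordinates the same construction gives
$\cosh(1/m)$ and $\sinh(1/m)$.

\begin{theorem}\label{exp}
Consider the lattice $\Z^3$ and the cone
$$
E_0\xi_k+E_1\xi_{k+1}+E_2\xi_{k+2}\ge0,\qquad k\in\Z/3\Z .
$$
Its sail is the sail of Theorem~\ref{main} for $s_k=mk$, written in the basis
$A^0_{0,0},A^1_{0,0},A^2_{0,0}$. In every triangular face the integer length of
the first side equals the integer area. With $R_i=m(6i+2)+\delta_i$, the
invariants of the triangles are
$$
\begin{array}{l|l|l}
\text{face}&\text{integer area}&\text{integer distance}\\ \hline
O&1&1\\
T_{i,j}&m(6i+4)&1\\
W_j&m(3j+5)-\delta_{j+1}&1\\
U_{i,j}&m(6i+4)&m(3j+4)\\
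X_{i,j}&m(3j+2)-1&R_i\\
Y_i&2m-\delta_i&m\\
Z_i&1&m(R_i-1)+1.
\end{array}
$$
The heptagon $H_{i,j}$ is at integer distance $1$. Its sides are those listed in
the proof of Lemma~\ref{low}, with $P=m(6i+5)$, $Q=m(3j+2)$, $d=3m$, and $g=m$.
\end{theorem}

\begin{proof}
The triple $(1,1)_r$ is $\{c-2m,c-m,c\}$ with $c=m(r+2)$. The term
of~\eqref{defv} with $t=c-mN$ equals
$$
u_N=G(mN-2m)\,G(mN-m)\,G(mN).
$$
It vanishes for $N<0$. We have $u_0>0$, and the functional equation of $G$ gives
$u_{N-1}=mNu_N$. So $u_N=u_0/(m^NN!)$, and the coordinate $k$ of $A^r_{0,0}$ is
$u_0E_{r+2-k}$. In the stated basis the positive octant is therefore the stated
cone.

The distances are given by Theorem~\ref{main}. The first sides of the triangles
are read from the proofs of Lemmas~\ref{low} and~\ref{high}. In each triangle,
some integer form is constant on the first side and differs by $1$ at the third
vertex. So the integer area equals the integer length of that side.
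\end{proof}

For instance, relations~\eqref{rel} give the following vertices near the
central triangle:
$$
\begin{gathered}
A^0_{0,0}=(1,0,0),\qquad A^0_{0,1}=(2m^2,\,1,\,-2m),\qquad
A^0_{1,0}=(10m^2,\,1,\,-6m),\\
C^0_{0,0}=(4m,\ 1-8m^2,\ 8m^3-m-1),\\
D^0_{0,0}=(2m+1,\ 1-4m,\ 4m^2-m-1).
\end{gathered}
$$
The vertices with the other two superscripts are obtained by shifting the
coordinates cyclically.

\begin{remark}
For each cube root of unity $\omega$ we have
$E_0+\omega E_1+\omega^2E_2=e^{\omega/m}$. By the Lindemann--Weierstrass
theorem, the ratios $E_1/E_0$ and $E_2/E_0$ are algebraically independent. So
this transcendental cone has a sail in which every face has at most seven sides
and every vertex has degree at most nine. In particular, bounded combinatorial
complexity of faces and vertex stars does not force a two-dimensional sail to
be periodic.
\end{remark}

\begin{thebibliography}{99}

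\bibitem{AA}
G.~Aggarwal, K.~Andritsch, {\it Generalised Gauss--Kuzmin distribution for
Klein sails in $\R^3$}, arXiv:2608.05853 (2026).

\bibitem{Arn}
V.~I.~Arnold, {\it Higher dimensional continued fractions}, Regular and Chaotic
Dynamics 3 (1998), no.~3, 10--17.

\bibitem{BP}
A.~D.~Bryuno, V.~I.~Parusnikov, {\it Klein polyhedrals for two cubic Davenport
forms}, Mat. Zametki 56 (1994), no.~4, 9--27.

\bibitem{Gal}
A.~I.~Galochkin, {\it On estimates, unimprovable with respect to height, of
some linear forms}, Math. USSR-Sb. 52 (1985), no.~2, 407--421.

\bibitem{Ger}
O.~N.~German, {\it Klein polyhedra and lattices with positive norm minima},
J. Th\'eor. Nombres Bordeaux 19 (2007), 175--190.

\bibitem{KarT}
O.~N.~Karpenkov, {\it On tori decompositions associated with two-dimensional
continued fractions of cubic irrationalities}, Funkts. Anal. Prilozh. 38
(2004), no.~2, 28--37.

\bibitem{Kar}
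O.~N.~Karpenkov, {\it Constructing multidimensional periodic continued
fractions in the sense of Klein}, Math. Comp. 78 (2009), 1687--1711;
arXiv:math/0411031.

\bibitem{KarP}
O.~Karpenkov, {\it Open problems in geometry of continued fractions},
arXiv:1712.01450 (2017).

\bibitem{Kle}
F.~Klein, {\it Ueber eine geometrische Auffassung der gew\"ohnlichen
Kettenbruchentwicklung}, Nachr. Ges. Wiss. G\"ottingen, Math.-Phys. Kl. 3
(1895), 357--359.

\bibitem{KS}
M.~L.~Kontsevich, Yu.~M.~Suhov, {\it Statistics of Klein polyhedra and
multidimensional continued fractions}, Amer. Math. Soc. Transl. (2) 197 (1999),
9--27.

\bibitem{Kor}
E.~I.~Korkina, {\it Two-dimensional continued fractions. The simplest
examples}, Trudy Mat. Inst. Steklov 209 (1995), 143--166.

\bibitem{Lac}
G.~Lachaud, {\it Poly\`edre d'Arnol'd et voile d'un c\^one simplicial:
analogues du th\'eor\`eme de Lagrange}, C. R. Acad. Sci. Paris 317 (1993),
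711--716.

\bibitem{Per}
O.~Perron, {\it Die Lehre von den Kettenbr\"uchen}, Teubner, Leipzig, 1913.

\bibitem{PSZ}
M.~P\'etr\'eolle, A.~D.~Sokal, B.-X.~Zhu, {\it Lattice paths and branched
continued fractions}, arXiv:1807.03271 (2018).

\bibitem{Tsu}
H.~Tsuchihashi, {\it Higher dimensional analogues of periodic continued
fractions and cusp singularities}, T\^ohoku Math. J. 35 (1983), 607--639.

\bibitem{WL}
S.~Weinbaum, E.~Leibtag, R.~Kalisch, M.~Shalyt, I.~Kaminer, {\it On
conservative matrix fields: continuous asymptotics and arithmetic},
arXiv:2507.08138 (2025).

\bibitem{Whi}
G.~K.~White, {\it Lattice tetrahedra}, Canad. J. Math. 16 (1964), 389--396.

\end{thebibliography}
\end{document}
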